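\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\Quo}{\mathsf{Q}}
\newcommand{\DS}{\mathsf{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\vs}{\varsigma}
\newcommand{\smin}{s_{\min}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
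\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Semisimplicity, simple modules, and generators of the\\ valenced Temperley-Lieb algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flores and Peltola determined when the valenced Temperley-Lieb algebra is semisimple, assuming that its valences are small enough for the Jones-Wenzl projectors to exist. We remove this assumption. We define the algebra without projectors, give its semisimplicity criterion for all valences and fugacities in every characteristic, and find all of its complex simple modules. We also settle their conjecture that the nearest-neighbor diagrams generate the algebra whenever the projectors exist. The conjecture is false, and we list all of the cases in which it fails.
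\end{abstract}

\tableofcontents

\section{Introduction}

The Temperley-Lieb algebra consists of the operators that commute with $U_q(\mathfrak{sl}_2)$ on a chain of spins one-half. For a chain of arbitrary spins, its place is taken by the valenced Temperley-Lieb algebra of S.~Flores and E.~Peltola~\cite{fpa,fpb}, who introduced it for applications to conformal field theory.

At roots of unity, their work leaves two problems. First, their multiplication uses Jones-Wenzl projectors, so their algebra is undefined once a valence reaches the order of $q^2$. They ask for an extension to this range, with logarithmic conformal field theory in mind~\cite[section~2]{fpa}. Second, they prove that the natural candidates generate the algebra only if the \emph{sum} of the valences is below that order, and they conjecture that this restriction is unnecessary. In this article, we solve both problems.

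In section~\ref{BackSec}, we fix notation and recall the known results. In section~\ref{MainSec}, we list ours. We end the introduction with an outline and a discussion of the literature.

\subsection{Background: valenced Temperley-Lieb algebra}\label{BackSec}

Let $\bK$ be an algebraically closed field, $q\in\bK^\times$, and $\nu=-q-q^{-1}$. We write
\begin{align}
[m]:=q^{m-1}+q^{m-3}+\dots+q^{1-m},\qquad \ell:=\min\{m\ge1\mid [m]=0\}\in\{2,3,\dots,\infty\}.
\end{align}
Then $[m]=0$ if and only if $\ell\mid m$, where $\infty$ divides no positive integer. Over $\bC$, the number $\ell$ is the $\bar{\mathfrak p}(q)$ of~\cite{fpa}, and it equals the order of $q^2$ when it is finite.

We fix a multiindex $\vs=(s_1,\dots,s_d)$ of positive integers, called \emph{valences}, with sum $n$. The Temperley-Lieb algebra $\TL_n(\nu)$ has a basis of planar link diagrams with $n$ points on each side. Its product is concatenation, with a factor $\nu$ for each loop. We denote its usual generators by $e_1,\dots,e_{n-1}$.

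We group the $n$ points into consecutive \emph{nodes} of sizes $s_1,\dots,s_d$. A \emph{loop link} is a link with both ends at one node. We let $\LS_\vs^{(s)}$ be the span of the link patterns on $n$ points with $s$ defects, modulo those having a loop link. Its dimension $D_\vs^{(s)}$ is the Clebsch-Gordan multiplicity of highest weight $s$ in the product of the $\mathfrak{sl}_2(\bC)$-modules of highest weights $s_1,\dots,s_d$ \cite[lemma~2.8]{fpa}. It is nonzero exactly when $s$ belongs to
\begin{align}
\DS_\vs:=\{\smin,\smin+2,\dots,n\},\qquad \smin:=\max(2\max\vs-n,\; n\bmod 2).
\end{align}

If $\max\vs<\ell$, then the Jones-Wenzl projectors $P_{s_i}$ exist. With $P_\vs:=P_{s_1}\otimes\dots\otimes P_{s_d}$, the valenced Temperley-Lieb algebra is then $\TL_\vs(\nu)\cong P_\vs\TL_n(\nu)P_\vs$ \cite[corollary~B.2]{fpa}, and the spaces $\LS_\vs^{(s)}$ are its \emph{standard modules}. It contains the nearest-neighbor diagrams
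\begin{align}\label{Ui}
U_i:=P_\vs\,e_{s_1+\dots+s_i}\,P_\vs,\qquad i\in\{1,\dots,d-1\}.
\end{align}
For $\bK=\bC$, Flores and Peltola prove the following.
\begin{enumerate}[label=K\arabic*.,ref=K\arabic*]
\item\label{K1} \cite[theorem~6.9]{fpa}: Suppose $\max\vs<\ell$. Then $\TL_\vs(\nu)$ is semisimple if and only if either $n<\ell$, or $\ell=2$ and $n$ is odd.
\item\label{K2} \cite[section~5 and proposition~6.7]{fpa}: Suppose $\max\vs<\ell$. The simple modules are the nonzero quotients of the standard modules by the radicals of their bilinear forms, and a recursion gives their dimensions.
\item\label{K3} \cite[theorem~1.1]{fpb}: Suppose $n<\ell$. Then $U_1,\dots,U_{d-1}$ generate $\TL_\vs(\nu)$ as a unital algebra.
\end{enumerate}
They conjecture that item~\ref{K3} holds whenever $\max\vs<\ell$; see \cite[conjecture~2.11]{fpa} and \cite[conjecture~1.2]{fpb}.

\subsection{Main results: arbitrary valences and generators}\label{MainSec}

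The first three results below place no restriction on the valences.
\begin{enumerate}[label=R\arabic*.,ref=R\arabic*]
\item\label{R1} [Proposition~\ref{ModelProp}]: There is a diagram algebra $\TL_\vs(\nu)$, defined for all $\bK$, $\nu$, and $\vs$, which agrees with the one above if $\max\vs<\ell$. It acts on the spaces $\LS_\vs^{(s)}$, and its dimension is always $\sum_s(D_\vs^{(s)})^2$.

\item\label{R2} [Theorem~\ref{SSThm}]: The algebra $\TL_\vs(\nu)$ is semisimple if and only if the interval $[\smin+2,\,n]$ contains no multiple of
\begin{align}\label{ellstar}
\ell_*:=\begin{cases}
\ell, & \text{$\ell\ne2$ or $n$ is even},\\
2p, & \text{$\ell=2$, $n$ is odd, and $\chr\bK=p>0$},\\
\infty, & \text{$\ell=2$, $n$ is odd, and $\chr\bK=0$}.
\end{cases}
\end{align}

\item\label{R3} [Theorem~\ref{SimpleThm}]: For $\bK=\bC$, we find all simple modules, their dimensions, the dimension of the Jacobson radical, and the composition factors of the standard modules. If $\max\vs\ge\ell$, then the algebra need not be cellular (example~\ref{NonCell}).

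\item\label{R4} [Theorem~\ref{GenThm}]: Suppose $\bK=\bC$ and $\max\vs<\ell$. Then $U_1,\dots,U_{d-1}$ generate $\TL_\vs(\nu)$ if and only if $\vs$ is not exceptional in the following sense.
\end{enumerate}

\begin{defn}\label{ExcDef}
Suppose $3\le\ell<\infty$, and set $k:=\ell-2$ and $h:=k/2$. The \emph{core} of $\vs$ is obtained by deleting all leading and all trailing entries equal to $k$. We call $\vs$ \emph{exceptional} if $\max\vs\le k$ and one of the following holds:
\begin{enumerate}[(I)]
\item the core has an entry equal to $k$;
\item the core equals $(h,t,h)$ with $t$ even;
\item the core equals $(h,h,\dots,h)$, with at least three entries and $h\ge2$.
\end{enumerate}
If $\ell\in\{2,\infty\}$, then no multiindex is exceptional.
\end{defn}

For each finite $\ell\ge4$, the multiindex $(1,\ell-2,1)$ is exceptional and has $n=\ell$. Thus the conjecture fails at the first value of $n$ not covered by item~\ref{K3}. It is true, however, whenever no valence equals $\ell-2$ or $\ell/2-1$, and whenever some valence equals $\ell-1$.

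\subsection{Organization of this article}

In section~\ref{DiagSec}, we define the algebra and identify it with the endomorphism algebra of a tensor product of dual Weyl modules. In section~\ref{SSSec}, we prove items~\ref{R2} and~\ref{R3}. In section~\ref{LoopSec}, we express $\TL_\vs(\nu)$ as a quotient of a skein algebra. We also introduce the main tool for item~\ref{R4}, an ideal that detects whether a central element lies in a given subalgebra. In section~\ref{GenSec}, we prove item~\ref{R4}, first for three nodes and then by adding one node at a time. Appendix~\ref{App} contains three diagram calculations.

\begin{center}\bf Relation to previous work\end{center}

H.~Andersen, G.~Lehrer, and R.~Zhang~\cite{alz} study the case of equal valences. They prove cellularity when the projectors exist. They also show that the endomorphism algebra of a tensor power of any Weyl module for $\mathfrak{sl}_2$ commutes with specialization, and our dimension count in item~\ref{R1} is their argument. H.~Andersen, C.~Stroppel, and D.~Tubbenhauer~\cite{ast} give a semisimplicity criterion for endomorphism algebras of tilting modules. It does not apply here in general, because our modules need not be tilting.

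R.~Spencer~\cite{spe} extends the valenced algebra to positive characteristic and large valences using generalized Jones-Wenzl idempotents; see also~\cite{stwz}. That construction places a tilting module at each node. For large valences it gives a different algebra, whose dimension depends on $q$. Tensor products of two Weyl or dual Weyl modules are decomposed in work on the modular Clebsch-Gordan problem; see~\cite{dm,gru} and the references there. Our proofs of items~\ref{R2} and~\ref{R3} use classical tools: good filtrations, the extremal projector, and syzygies.

For generic $q$ and equal valences, Lehrer and Zhang~\cite{lz} prove that the braid group generates the algebra. The corresponding question at roots of unity is left open in~\cite{alz}, where a positive answer for valence two and most ground rings is attributed to T.~Andersen. Corollary~\ref{BraidCor} answers it over $\bC$ for prime $\ell$. Beyond item~\ref{K3}, the conjecture of Flores and Peltola was known for $\vs=(1,\dots,1,s)$ \cite[appendix~C]{mrr} and for $d=2$~\cite{fpb}. Our proof relies on the skein algebra results of D.~Bullock, J.~Przytycki, and A.~Sikora~\cite{bp,ps}. For the identification of skein algebras with Askey-Wilson algebras of Casimir operators, see~\cite{cl}.

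\section{Diagram algebras without projectors}\label{DiagSec}

In this section, we first collect the facts that we need about the quantum group. We then define $\TL_\vs(\nu)$ for all valences.

\subsection{Modules of the quantum group}

By a \emph{module} of the quantum group, we mean a finite-dimensional type-one module of Lusztig's form of $U_q(\mathfrak{sl}_2)$ over $\bK$, with divided powers $E^{(i)}$ and $F^{(i)}$. These modules form a rigid braided category. We denote the Weyl module of highest weight $s$ by $\Delta(s)$ and its dual by $\nabla(s)$, and we set $V:=\nabla(1)$. A vector is \emph{primitive} if all $E^{(i)}$ with $i\ge1$ kill it. The following facts are standard; see~\cite{apw,don,ast,stwz}.
\begin{enumerate}[label=F\arabic*.,ref=F\arabic*]
\item\label{F1} The space $\Hom(\Delta(s),M)$ is the space of primitive vectors of weight $s$ in $M$. If $M$ has a $\Delta$-filtration and $N$ has a $\nabla$-filtration, then $\Ext^1(M,N)=0$ and
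\begin{align}
\dim\Hom(M,N)=\sum_s(M:\Delta(s))\,(N:\nabla(s)),
\end{align}
where the filtration multiplicities are determined by the characters.

\item\label{F2} Each kind of filtration passes to tensor products and direct summands. If $M$ has a $\Delta$-filtration and $M_{\ge s}$ is the submodule generated by its vectors of weight at least $s$, then $M_{\ge s}/M_{\ge s+1}$ is a direct sum of copies of $\Delta(s)$.

\item\label{F3} \cite[section~5.1]{alz}: The module $\nabla(s)\otimes\Delta(s)$ has a $\nabla$-filtration.

\item\label{F4} Link diagrams form a basis of $\Hom(V^{\otimes m},V^{\otimes m'})$, with the target on the left side of the diagram. The quotient of $V^{\otimes s}$ by the images of all cups, which is the degree $s$ part of the quantum plane, is $\nabla(s)$. Dually, the joint kernel of all caps is $\Delta(s)$.
\end{enumerate}
If $\ell<\infty$, then each $s\ge0$ with $\ell\nmid s+1$ has a unique expression $s=t_j$ with $0\le t\le\ell-2$, where
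\begin{align}\label{orbit}
t_j:=\begin{cases} j\ell+t, & j\ge0 \text{ even},\\ j\ell+\ell-2-t, & j\ge1\text{ odd}.\end{cases}
\end{align}
\begin{enumerate}[resume,label=F\arabic*.,ref=F\arabic*]
\item\label{F5} Suppose $\bK=\bC$ and $\ell<\infty$. Projective and injective modules coincide, and they form a tensor ideal. The indecomposable ones are the tilting modules $T(s)$ with $s\ge\ell-1$. We have $T(s)=\nabla(s)$ if $\ell\mid s+1$. For $j\ge1$, the module $T(t_j)$ is the projective cover and injective hull of the simple module of highest weight $t_{j-1}$, and there is an exact sequence
\begin{align}\label{Tseq}
0\to\nabla(t_{j-1})\to T(t_j)\to\nabla(t_j)\to0 .
\end{align}
A tensor product of modules $\nabla(t)$ with $t\le\ell-2$ is a direct sum of such modules and projectives.
\end{enumerate}

\subsection{Definition of the algebra}

Let $\sI_\vs\subset\TL_n(\nu)$ be the span of the link diagrams with a loop link on the left side. This is a right ideal. It is a two-sided ideal of its idealizer
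\begin{align}
\sN_\vs:=\{T\in\TL_n(\nu)\mid T\,\sI_\vs\subset\sI_\vs\}.
\end{align}

\begin{defn}
For any $\bK$, $\nu$, and $\vs$, we set $\TL_\vs(\nu):=\sN_\vs/\sI_\vs$.
\end{defn}

\begin{prop}\label{ModelProp}
Let $\nabla_\vs:=\nabla(s_1)\otimes\dots\otimes\nabla(s_d)$. The following hold:
\begin{enumerate}
\item If $\max\vs<\ell$, then $\TL_\vs(\nu)\cong P_\vs\TL_n(\nu)P_\vs$.
\item We have $\TL_\vs(\nu)\cong\End\nabla_\vs$.
\item Concatenation makes $\LS_\vs^{(s)}$ a $\TL_\vs(\nu)$-module, isomorphic to $\Hom(\Delta(s),\nabla_\vs)$.
\item We have
\begin{align}\label{DimEq}
\dim\TL_\vs(\nu)=\sum_{s\in\DS_\vs}\big(D_\vs^{(s)}\big)^2 .
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
By~\ref{F2} and~\ref{F4}, the quotient map $\pi\colon V^{\otimes n}\to\nabla_\vs$ has a $\nabla$-filtered kernel, and $(\nabla_\vs:\nabla(s))=D_\vs^{(s)}$. The kernel is the sum of the images of the cups inside the nodes, so it equals $\sI_\vs V^{\otimes n}$.
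\begin{enumerate}
\item We have $1-P_\vs\in\sI_\vs$ and $P_\vs\sI_\vs=0$, so $\sI_\vs=(1-P_\vs)\TL_n(\nu)$. Hence $T\in\sN_\vs$ if and only if $P_\vs T(1-P_\vs)=0$. This gives $\sN_\vs=P_\vs\TL_n(\nu)P_\vs\oplus\sI_\vs$.

\item By~\ref{F1}, the map $T\mapsto\pi T$ from $\TL_n(\nu)$ to $\Hom(V^{\otimes n},\nabla_\vs)$ is onto. Its target has dimension $\sum_sD_\vs^{(s)}D_{(1,\dots,1)}^{(s)}$, which is the number of link diagrams with no left loop link. Thus its kernel is exactly $\sI_\vs$. It follows that $T\in\sN_\vs$ if and only if $\pi T$ vanishes on $\sI_\vs V^{\otimes n}=\ker\pi$, that is, $\pi T=f\pi$ for some $f\in\End\nabla_\vs$. The map $T\mapsto f$ induces the isomorphism.

\item Restriction to $\Delta(s)$ and composition with $\pi$ give a map
\[
\Hom(V^{\otimes s},V^{\otimes n})\longrightarrow\Hom(\Delta(s),\nabla_\vs).
\]
It is onto by~\ref{F1}, because $V^{\otimes s}/\Delta(s)$ has a $\Delta$-filtration. It kills every diagram with a cap on the source or a loop link on the target. There remain $D_\vs^{(s)}$ link patterns, and their images form a basis by~\ref{F1}. The relation $\pi T=f\pi$ shows that the action is concatenation.

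\item By duality and braiding, $\End\nabla_\vs\cong\Hom\big(\Delta(0),\bigotimes_i(\nabla(s_i)\otimes\Delta(s_i))\big)$. By~\ref{F1}--\ref{F3}, the dimension of this space depends only on characters. It therefore has its classical value~\eqref{DimEq}. \qedhere
\end{enumerate}
\end{proof}

\section{Semisimplicity and simple modules}\label{SSSec}

In this section, we extend items~\ref{K1} and~\ref{K2} to all valences. The bilinear form used in~\cite{fpa} has poles when projectors fail to exist, so we study the direct summands of $\nabla_\vs$ instead.

\subsection{Semisimplicity in every characteristic}

We say that $\nabla_\vs$ \emph{splits} if it is a direct sum of modules $\nabla(s)$. We recall $\ell_*$ from~\eqref{ellstar}.

\begin{lem}\label{SplitLem}
The module $\nabla_\vs$ splits if and only if $[\smin+2,\,n]$ contains no multiple of $\ell_*$.
\end{lem}

\begin{proof}
Suppose first that the interval contains a multiple $m$ of $\ell_*$. Let $j=1$ if $m\equiv n\pmod2$, and $j=2$ otherwise. Then $s:=m-1-j$ and $s'=m-1+j$ both belong to $\DS_\vs$. For the highest weight vector $u\in\Delta(s')$, we have
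\begin{align}
E^{(i)}F^{(j)}u=\qbin{m-1+i}{i}F^{(j-i)}u,\qquad 1\le i\le j .
\end{align}
For $i=1$, the coefficient is $[m]=0$. For $i=2$, it is the specialization of $[m+1][m]/[2]$, which vanishes if $\ell\ne2$. If $\ell=2$ and $j=2$, then $n$ is odd, so $2p\mid m$, and the coefficient is $\pm m/2=0$ again. Thus $F^{(j)}u$ is primitive. This gives a nonzero map $\Delta(s)\to\Delta(s')$, and dually one from $\nabla(s')$ to $\nabla(s)$. If $\nabla_\vs$ split, then $\dim\End\nabla_\vs$ would exceed~\eqref{DimEq}.

Conversely, suppose the interval contains no multiple of $\ell_*$. We claim that
\begin{align}\label{BinomNZ}
\qbin{s+i+1}{i}\ne0\qquad\text{for all $s\in\DS_\vs$ and $1\le i\le(n-s)/2$}.
\end{align}
This binomial coefficient is the specialization of $\prod_{j=1}^i[s+1+j]/[j]$, and all of the numbers $s+1+j$ lie in the interval. This proves the claim if $\ell_*=\ell$. Otherwise, $q^2=-1$ and $s+1=2r$ is even. The factors with $j$ odd then specialize to $\pm1$. The product of the others specializes to $\pm\binom{r+i'}{i'}$, with $i'=\lfloor i/2\rfloor$. This is nonzero, because none of $2(r+1),\dots,2(r+i')$ is a multiple of $\ell_*$.

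Now let $M:=\nabla_\vs^*$, a tensor product of Weyl modules. On its weight space of weight $s\in\DS_\vs$, property~\eqref{BinomNZ} allows us to form the extremal projector
\begin{align}
\Pi_s:=\sum_{i=0}^{(n-s)/2}(-1)^i\qbin{s+i+1}{i}^{-1}F^{(i)}E^{(i)} .
\end{align}
On this weight space, $EF^{(i)}E^{(i)}=[i+1]F^{(i)}E^{(i+1)}+[s+i+1]F^{(i-1)}E^{(i)}$, so the sum $E\Pi_s$ telescopes to zero. The same computation holds over the localization of $\bZ[v^{\pm1}]$ at the kernel of $v\mapsto q$. There, the tensor product of Weyl modules is torsion-free, so $E\Pi_s=0$ implies $E^{(i)}\Pi_s=0$ for all $i\ge1$. These identities specialize to $M$.

Hence, for each $u\in M$ of weight $s$, the vector $\Pi_su$ is primitive and congruent to $u$ modulo $M_{\ge s+1}$. By~\ref{F1} and~\ref{F2}, each surjection $M_{\ge s}\to M_{\ge s}/M_{\ge s+1}$ has a section. Thus $M$ is a direct sum of Weyl modules.
\end{proof}

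\begin{theorem}\label{SSThm}
For any $\bK$, $q$, and $\vs$, the following statements are equivalent:
\begin{enumerate}
\item\label{S1} The algebra $\TL_\vs(\nu)$ is semisimple.
\item\label{S2} The module $\nabla_\vs$ splits.
\item\label{S3} The algebra $\TL_\vs(\nu)$ acts faithfully on $\bigoplus_s\LS_\vs^{(s)}$.
\item\label{S4} This action gives an isomorphism $\TL_\vs(\nu)\cong\bigoplus_s\End\LS_\vs^{(s)}$.
\item\label{S5} The modules $\LS_\vs^{(s)}$ with $s\in\DS_\vs$ form a complete set of non-isomorphic simple modules.
\item\label{S6} The interval $[\smin+2,\,n]$ contains no multiple of $\ell_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{SplitLem} gives \ref{S2} $\Leftrightarrow$ \ref{S6}. Formula~\eqref{DimEq} and Wedderburn's theorem give \ref{S3} $\Leftrightarrow$ \ref{S4} $\Leftrightarrow$ \ref{S5} and \ref{S4} $\Rightarrow$ \ref{S1}. Two implications remain.
\begin{enumerate}[leftmargin=4em]
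\item[\ref{S1} $\Rightarrow$ \ref{S2}:] Write $\nabla_\vs=\bigoplus_jM_j^{\oplus m_j}$, with non-isomorphic indecomposable $M_j$, and set $c_{js}:=(M_j:\nabla(s))$. If the algebra is semisimple, then its dimension is $\sum_jm_j^2$. By~\eqref{DimEq},
\[
\sum_jm_j^2=\sum_s\Big(\sum_jm_jc_{js}\Big)^2\ge\sum_jm_j^2\sum_sc_{js}^2 .
\]
Hence the $\nabla$-filtration of each $M_j$ has only one factor.

\item[\ref{S2} $\Rightarrow$ \ref{S4}:] If $\nabla_\vs=\bigoplus_s\nabla(s)\otimes W_s$, then $\LS_\vs^{(s)}\cong W_s$ by~\ref{F1}. So the map in item~\ref{S4} is onto, and it is bijective by~\eqref{DimEq}. \qedhere
\end{enumerate}
\end{proof}

\subsection{Simple modules over the complex numbers}

If $\ell=\infty$, then theorem~\ref{SSThm} gives all simple modules. We now assume that $\bK=\bC$ and $\ell<\infty$, and we set
\begin{align}
J:=\sum_{i=1}^d\lfloor s_i/\ell\rfloor .
\end{align}
The range treated in~\cite{fpa} is $J=0$. We define $N^{(s)}:=D_\vs^{(s)}$ if $\ell\mid s+1$. For the other weights, using notation~\eqref{orbit}, we define
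\begin{align}\label{Ndef}
N^{(t_j)}:=\sum_{i\in I_j}(-1)^{i-j}D_\vs^{(t_i)},\qquad
I_j:=\begin{cases}\{0,1,\dots,j\}, & j<J,\\ \{0,1,2,\dots\}, & j=J,\\ \{j,j+1,\dots\}, & j>J.\end{cases}
\end{align}

\begin{theorem}\label{SimpleThm}
Suppose $\bK=\bC$ and $\ell<\infty$. There are $\TL_\vs(\nu)$-modules $\Quo^{(s)}$, for $s\ge0$, such that the following hold:
\begin{enumerate}
\item We have $\dim\Quo^{(s)}=N^{(s)}$, and the nonzero $\Quo^{(s)}$ form a complete set of non-isomorphic simple modules.
\item The Jacobson radical has dimension $\sum_s\big((D_\vs^{(s)})^2-(N^{(s)})^2\big)$.
\item If $\ell\mid s+1$, then $\LS_\vs^{(s)}\cong\Quo^{(s)}$. The composition factors of $\LS_\vs^{(t_j)}$, each occurring once, are the nonzero modules in the list
\[
\Quo^{(t_j)},\qquad \Quo^{(t_{j+1})}\ \text{ if } j\ge J,\qquad \Quo^{(t_{j-1})}\ \text{ if } 1\le j\le J .
\]
\end{enumerate}
\end{theorem}

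\begin{proof}
We first show that every non-projective indecomposable summand of $\nabla_\vs$ has the form $\nabla(t_J)$. If $\ell\mid s_i+1$ for some $i$, then $\nabla_\vs$ is projective. Otherwise, we work modulo projectives, with $\Omega^{-1}$ the cosyzygy functor. Sequence~\eqref{Tseq} gives $\nabla(t_j)\cong\Omega^{-j}\nabla(t)$. Tensoring is exact and preserves projectives, so it commutes with $\Omega^{-1}$. Hence $\nabla_\vs$ is stably isomorphic to $\Omega^{-J}$ of a tensor product of modules $\nabla(t)$ with $t\le\ell-2$. By~\ref{F5}, it is stably a direct sum of modules $\nabla(t_J)$, and the Krull-Schmidt theorem gives the assertion.

Fix $t$. Let $m_j$ be the multiplicity of $T(t_j)$ in $\nabla_\vs$ for $j\ge1$, let $m_0:=0$, and let $\mu$ be the multiplicity of $\nabla(t_J)$. By~\eqref{Tseq},
\begin{align}
D_\vs^{(t_j)}=m_j+m_{j+1}+\delta_{j,J}\,\mu .
\end{align}
The sum~\eqref{Ndef} therefore equals $m_{j+1}$, $\mu$, or $m_j$, according as $j<J$, $j=J$, or $j>J$. In these three cases, we attach to the weight $t_j$ the module $T(t_{j+1})$, $\nabla(t_J)$, or $T(t_j)$, respectively. If $\ell\mid s+1$, we attach $T(s)$ to $s$. Each possible summand is then attached to exactly one weight $s$, and its multiplicity is $N^{(s)}$.

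The simple modules of $\End\nabla_\vs$ correspond to the indecomposable summands $M$ of $\nabla_\vs$, with dimensions equal to the multiplicities. This defines $\Quo^{(s)}$ and proves items~1 and~2. Applying an idempotent with image $M$ to $\Hom(\Delta(s),\nabla_\vs)$, we see that the simple module corresponding to $M$ occurs in $\LS_\vs^{(s)}$ with multiplicity $\dim\Hom(\Delta(s),M)=(M:\nabla(s))$. Item~3 now follows from~\eqref{Tseq}.
\end{proof}

\begin{example}\label{NonCell}
Let $\ell=3$ and $\vs=(3,1,1,1)$, so $J=1$. The proof gives
\[
\nabla_\vs\cong T(4)\oplus\nabla(4)\oplus T(6)\oplus T(2)^{\oplus3},
\]
and $\LS_\vs^{(4)}$ has three composition factors. Up to scalars, there is one nonzero map in each direction between $T(4)$ and $T(6)$. By~\eqref{Tseq}, the map $T(4)\to T(6)$ factors through $\nabla(4)$. The other one does not: any map $T(6)\to\nabla(4)$ lands in the socle, which any map $\nabla(4)\to T(4)$ kills. So exactly one of the two maps lies in the square of the Jacobson radical, and the quiver of $\TL_\vs(\nu)$ is not symmetric. A cellular algebra has a duality that fixes its simple modules, so $\TL_\vs(\nu)$ is not cellular.
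\end{example}

\section{Loop operators}\label{LoopSec}

In this section, we prepare for the study of generators. From now on, unless we say otherwise, we assume that
\begin{align}
\bK=\bC,\qquad 3\le\ell<\infty,\qquad\max\vs<\ell ,
\end{align}
and we write $k=\ell-2$ and $h=k/2$. In particular, $\nu\ne0$ and $q\ne q^{-1}$. For $s<\ell$, we denote the image of $P_s$ by $V_s\cong\nabla(s)$, so $\TL_\vs(\nu)=\End(V_{s_1}\otimes\dots\otimes V_{s_d})$. We resolve crossings by the Kauffman bracket with a fixed root $q^{1/2}$, and we use the diagram calculus of~\cite{kl}.

\subsection{The skein algebra action}

For a tensor product $Y$ of modules $V_s$, let $\Lambda\in\End Y$ be the diagram in which one loop encircles all strands. It commutes with all morphisms, and it acts on $V_s$ by
\begin{align}
\lambda_s:=-q^{s+1}-q^{-s-1}.
\end{align}
We have $\lambda_0=\nu$ and $\lambda_{k-s}=q^\ell\lambda_s$, where $q^\ell=-1$ if $\ell$ is even. Also, $\lambda_r=0$ if and only if $\ell$ is even and $r\equiv h\pmod\ell$. For $1\le s,s'<\ell$, we have
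\begin{align}\label{lamfacts}
\lambda_s^2=\nu^2\iff s=k,\qquad\qquad\lambda_s^2=\lambda_{s'}^2\iff s=s'\text{ or }s+s'=k .
\end{align}
For two nodes of valences $a$ and $b$, lemma~\ref{TwoLem} gives
\begin{align}\label{LamU}
\Lambda=\lambda_{a+b}-(q-q^{-1})^2[a][b]\,U_1,\qquad\qquad\prod_{r\in\DS_{(a,b)}}(\Lambda-\lambda_r)=0 .
\end{align}
So we may replace each $U_i$ by the loop around the $i$:th and $(i+1)$:st factors.

Let $\Sigma_d$ be a disk with $d$ holes on a diameter. Filling the $i$:th hole of $\Sigma_d\times[0,1]$ with a cable carrying $P_{s_i}$ defines a homomorphism from the Kauffman bracket skein algebra of $\Sigma_d$ to $\TL_\vs(\nu)$. For $S\subset\{1,\dots,d\}$, we let $\Lambda_S$ be the image of the simple curve that encloses the holes in $S$ and passes on one fixed side of the others.

\begin{prop}\label{SkeinProp}
The loops $\Lambda_S$ with $|S|\le3$ generate $\TL_\vs(\nu)$. In particular, $\End(V_a\otimes V_b)=\bC[\Lambda]$.
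\end{prop}

\begin{proof}
Because $q+q^{-1}$ is invertible, the curves with $|S|\le3$ generate the skein algebra \cite[theorem~8.1]{ps}; see also \cite[theorem~1.2]{che}. The homomorphism is onto by lemma~\ref{OntoLem}.
\end{proof}

\subsection{Askey-Wilson relations and the conductor}

Consider a product $Y_1\otimes Y_2\otimes Y_3$, where each $Y_i$ may have several factors. We denote the loops around $Y_1$, $Y_2$, $Y_3$ by $\alpha$, $\beta$, $\gamma$, and we set $x:=\Lambda_{12}$, $y:=\Lambda_{23}$, and $z:=\Lambda_{123}$. We also write
\begin{align}
\{f,g\}:=\frac{qfg-q^{-1}gf}{q-q^{-1}},\qquad p_x:=\alpha\beta+\gamma z,\qquad p_y:=\beta\gamma+\alpha z,\qquad p_w:=\alpha\gamma+\beta z .
\end{align}
The elements $\alpha,\beta,\gamma,z$ come from boundary curves, so they commute with the image of the skein algebra of $\Sigma_3$. Let $w$ be the loop around $Y_1$ and $Y_3$. For one of the two sides on which it can pass $Y_2$, which we fix from now on, we have
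\begin{gather}
\{x,y\}+\nu w=p_w,\qquad\{y,w\}+\nu x=p_x,\qquad\{w,x\}+\nu y=p_y,\label{AW}\\
qxyw=q^2x^2+q^{-2}y^2+q^2w^2+qp_xx+q^{-1}p_yy+qp_ww+\alpha\beta\gamma z+\alpha^2+\beta^2+\gamma^2+z^2-\nu^2 .\label{Cubic}
\end{gather}
These relations are due to Bullock and Przytycki~\cite[section~3]{bp}. Our signs agree with \cite[section~2]{cl}, whose generators are the negatives of the loops. By proposition~\ref{SkeinProp} and~\eqref{AW},
\begin{align}\label{xyz}
\End(V_a\otimes V_b\otimes V_c)\text{ is generated by $x$, $y$, and $z$.}
\end{align}

\begin{lem}\label{CondLem}
Suppose $Y_2=V_t$ with $1\le t<\ell$, so $\beta=\lambda_t$. Let $\sR\subset\End(Y_1\otimes V_t\otimes Y_3)$ be a unital subalgebra containing $x,y,\alpha,\gamma$, and define its \emph{conductor} to be
\[
\cond:=\{r\in\sR\mid rz\in\sR\}.
\]
The following hold:
\begin{enumerate}
\item The conductor is a two-sided ideal of $\sR$, and it contains $\beta x-\nu\alpha$ and $\beta y-\nu\gamma$.
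\item If $t\ne k$, then $z^2\in\sR+\sR z$ and $\cond z\subset\cond$.
\end{enumerate}
\end{lem}

\begin{proof}
The conductor is two-sided because $z$ is central. The first relation in~\eqref{AW} gives $w\in\beta z/\nu+\sR$. Inserting this into the other two proves item~1. Inserting it into~\eqref{Cubic} gives a quadratic equation for $z$ over $\sR$, with leading coefficient
\[
q^2\beta^2/\nu^2+q\beta^2/\nu+1=1-\beta^2/\nu^2 .
\]
By~\eqref{lamfacts}, this is nonzero if $t\ne k$. Thus $z^2=r_0+zr_1$ with $r_0,r_1\in\sR$. If $r\in\cond$, then $(rz)z=rr_0+(rz)r_1\in\sR$, so $rz\in\cond$.
\end{proof}

\section{Generators of the valenced Temperley-Lieb algebra}\label{GenSec}

We say that $\vs$ is \emph{good} if $U_1,\dots,U_{d-1}$ generate $\TL_\vs(\nu)$ as a unital algebra. This property is preserved by reversing $\vs$, and it holds for $d\le2$ by proposition~\ref{SkeinProp}. In this section, we determine all good multiindices.

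\subsection{Obstructions}

The smallest counterexample to the conjecture can be checked by hand.

\begin{example}
Let $\vs=(1,2,1)$, so $\dim\TL_\vs(\nu)=1+4+1=6$. Write $U_i=\cup_i\cap_i$, a cap followed by a cup, factoring through $V\otimes V$. Expanding the middle projector $P_2=1+e_1/[2]$, we find
\[
\cap_i\cup_i=-\frac{[3]}{[2]},\qquad\cap_1\cup_2=\cap_2\cup_1=e_1+\frac1{[2]},\qquad\Big(e_1+\frac1{[2]}\Big)^2=\frac{1-[4]e_1}{[2]^2}.
\]
If $\ell=4$, then $U_1U_2U_1=U_1/2$ and $U_2U_1U_2=U_2/2$. The subalgebra generated by $U_1$ and $U_2$ is then spanned by the five elements $1,U_1,U_2,U_1U_2,U_2U_1$.
\end{example}

In general, we detect failure in the \emph{fusion category}, the quotient of the diagram category by its negligible morphisms~\cite{kl,tur}. It is semisimple and braided, with simple objects $V_0,\dots,V_k$ and
\begin{align}\label{fusion}
V_a\otimes V_b\cong\bigoplus_{r\in\DS_{(a,b)},\; r\le2k-a-b}V_r .
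\end{align}
In particular, $V_k\otimes V_a\cong V_{k-a}$, so $V_k$ is invertible.

Suppose $h$ is an integer and $t\le k$ is even. In the fusion category, $V_0$ and $V_k$ each occur once in $V_h\otimes V_t\otimes V_h$. In both cases, each adjacent pair of factors fuses to $V_h$. Because $\lambda_h=0$, we obtain two algebra homomorphisms
\begin{align}\label{chars}
\chi_0,\chi_k\colon\TL_{(h,t,h)}(\nu)\to\bC,\qquad\chi_r(x)=\chi_r(y)=0,\qquad\chi_0(z)=\nu=-\chi_k(z).
\end{align}

\begin{prop}\label{BadProp}
An exceptional multiindex is not good.
\end{prop}

\begin{proof}
The algebra $\TL_\vs(\nu)$ maps onto the corresponding endomorphism algebra in the fusion category, so we work there. A generator $U_i$ that touches a factor $V_k$ is a scalar, and tensoring with $V_k$ does not change an endomorphism algebra. Hence we may assume that $\vs$ equals its core. We treat the three cases of definition~\ref{ExcDef}.
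\begin{enumerate}[(I)]
\item The object is $Y\otimes V_k\otimes Z$, where both $Y$ and $Z$ have a factor $V_s$ with $0<s<k$. The generators lie in $\End Y\otimes1\otimes\End Z$. The full algebra has the dimension of $\End(Y\otimes Z)\cong\Hom(Y^*\otimes Y,Z\otimes Z^*)$. The summands $V_0$ contribute $\dim\End Y\cdot\dim\End Z$ to this dimension. By~\eqref{fusion}, both $Y^*\otimes Y$ and $Z\otimes Z^*$ also contain $V_2$. So the full algebra is strictly larger.

\item The homomorphisms~\eqref{chars} are different but agree on the generators.

\item Let $X=V_h^{\otimes d}$. Let $\phi_i\colon V_k\otimes X\to X$ braid $V_k$ past the first $i-1$ factors and then apply an isomorphism $V_k\otimes V_h\to V_h$. Then $\theta_i(f):=\phi_i(1\otimes f)\phi_i^{-1}$ defines an automorphism of $\End X$.

Let $S$ be an interval. If $i\notin S$, then $\theta_i(\Lambda_S)=\Lambda_S$, by naturality of the braiding. Because $\lambda_{k-r}=-\lambda_r$, the loop around $V_k\otimes Y$ equals $-1\otimes\Lambda$ for any object $Y$. Hence $\theta_i(\Lambda_S)=-\Lambda_S$ if $i\in S$. Thus $\theta_1\cdots\theta_d$ fixes all of the generators and negates $\Lambda_{123}$. Finally, $\Lambda_{123}\ne0$, because $V_h^{\otimes3}$ contains $V_{h-2}$. \qedhere
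\end{enumerate}
\end{proof}

\subsection{Three nodes}

It remains to show that there are no other obstructions, in the fusion category or in the negligible ideal. We begin with $d=3$.

\begin{prop}\label{ThreeProp}
Suppose $(a,t,c)$ is not good. Then one of the following holds:
\begin{enumerate}
\item $t=k$ and $a,c<k$;
\item $a=t=c=h$;
\item $a=c=h$, the number $t\notin\{h,k\}$ is even, and the subalgebra generated by $U_1$ and $U_2$ equals $\{f\mid\chi_0(f)=\chi_k(f)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sA=\TL_{(a,t,c)}(\nu)$, let $\sR$ be the subalgebra generated by $x$ and $y$, and let $\cond$ be its conductor. Here $\alpha=\lambda_a$, $\beta=\lambda_t$, and $\gamma=\lambda_c$ are scalars. By~\eqref{xyz}, we have $1\notin\cond$. If $\beta=0$, then lemma~\ref{CondLem} forces $\alpha=\gamma=0$, which is item~2. So we assume $\beta\ne0$. Then $\sR/\cond=\bC$, and the quotient map $\chi$ satisfies
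\begin{align}\label{chixy}
\chi(x)=\nu\alpha/\beta,\qquad\chi(y)=\nu\gamma/\beta .
\end{align}
By~\eqref{LamU}, we have $\chi(x)=\lambda_r$ for some $r\in\DS_{(a,t)}$. Each statement below about $a$ also holds for $c$, by symmetry.

\smallskip
\emph{Step 1: we cannot have $a=t\le k$.} Otherwise $\chi(x)=\lambda_0$, which is a simple root of the polynomial in~\eqref{LamU}. Since $[a+1]\ne0$, a multiple of the diagram with $a$ nested cups and caps on the first two nodes is an idempotent $f\in\bC[x]$. It satisfies $xf=\lambda_0f$, so it is the spectral projection for $\lambda_0$, and $\chi(f)=1$. But $fz=\gamma f$, so $f\in\cond$. This is a contradiction.

\smallskip
\emph{Step 2: the case $t=k$.} Step~1 gives $a\ne k$. If $a=k+1$, then $\chi(x)=-2$, so $q^{r+1}=1$ for some odd $r\le2\ell-3$. This is impossible, because $q^2$ has order $\ell$. Hence item~1 holds.

\smallskip
\emph{Step 3: the case $t\notin\{h,k\}$.} By lemma~\ref{CondLem}, we have $\sA=\sR+\sR z$, and $\cond$ is an ideal of $\sA$. Multiplication by $z$ induces a bijection $\sR/\cond\to\sA/\sR$. Therefore
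\begin{align}\label{codim}
\dim\sA/\sR=1,\qquad\dim\sA/\cond=2 .
\end{align}
In the commutative algebra $\sA/\cond$, the first relation in~\eqref{AW} reads $\nu w=\alpha\gamma+\beta z-xy$. We insert this and~\eqref{chixy} into the other two relations. The terms with $z$ cancel, leaving
\begin{align}
\alpha(\beta^2-\nu^2)(\gamma^2-\beta^2)=0,\qquad\gamma(\beta^2-\nu^2)(\alpha^2-\beta^2)=0 .
\end{align}
Because $\beta^2\notin\{0,\nu^2\}$, there are two possibilities.
\begin{enumerate}[(a)]
\item $\alpha=\gamma=0$. Then $a=c=h$, and $\lambda_r=0$ for some $r\in\DS_{(h,t)}$. Since $r<h+\ell$, we have $r=h$, so $t$ is even. Now~\eqref{chars} and~\eqref{codim} give item~3.

\item $\alpha^2=\beta^2=\gamma^2$. By~\eqref{lamfacts} and step~1, either $a=c=k-t$ or $a=t=c=\ell-1$. In both cases, \eqref{chixy} gives $\chi(x)=\lambda_{a+t}$ and $\chi(y)=\lambda_{t+c}$. So $U_1,U_2\in\cond$ by~\eqref{LamU}.

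Write $U_i=\cup_i\cap_i$ as in lemma~\ref{TwoLem}. Every basis diagram $T\ne1$ of $\sA$ has a cap joining two adjacent nodes of its source, so $T=T'\cap_i$ for some $i$. We claim that $T'=T''\cup_i$ with $T''\in\sA$. If $a+t=k$, this holds because $\cup_i$ has a left inverse, by lemma~\ref{TwoLem}. If all valences equal $\ell-1$, it holds because $\cup_i$ is one-to-one and the target $V_{\ell-1}^{\otimes3}$ of $T'$ is an injective module, by~\ref{F5}. Thus $T=T''U_i\in\cond$. This gives $\dim\sA/\cond\le1$, contradicting~\eqref{codim}. \qedhere
\end{enumerate}
\end{proof}

\subsection{Adding a node}

Throughout this section, we suppose that $(s_1,\dots,s_{d-1})$ is good. Let $X:=V_{s_1}\otimes\dots\otimes V_{s_{d-1}}$, and let $\sR\subset\TL_\vs(\nu)$ be the subalgebra generated by all $U_i$. It contains $\End X\otimes1$, which lets us reorder the first $d-1$ nodes as follows.

For a sequence $\mathbf i=(i_1,\dots,i_r)$ of distinct indices less than $d$, set $V_{\mathbf i}:=V_{s_{i_1}}\otimes\dots\otimes V_{s_{i_r}}$. Choose an isomorphism $\phi\colon X\to Y\otimes V_{\mathbf i}$, such as a braid, where $Y$ is the product of the other factors. We define
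\begin{align}
\sR_{\mathbf i}:=\big\{f\in\End(V_{\mathbf i}\otimes V_{s_d})\ \big|\ (\phi\otimes1)^{-1}(1_Y\otimes f)(\phi\otimes1)\in\sR\big\}.
\end{align}
Two choices of $\phi$ differ by a unit of $\End X$, so this algebra does not depend on $\phi$. It contains $\End V_{\mathbf i}\otimes1$, and permuting $\mathbf i$ conjugates it by a braid. Also, $f\in\sR_{(i_2,\dots,i_r)}$ if and only if $1\otimes f\in\sR_{\mathbf i}$.

We say that $\{i_1,\dots,i_r\}$ is \emph{reached} if $\sR_{\mathbf i}=\End(V_{\mathbf i}\otimes V_{s_d})$. Subsets of reached sets are reached, and $\{d-1\}$ is reached. If $d\in S$, then a braid on the first $d-1$ nodes conjugates $\Lambda_S$ to the loop around the last $|S|$ factors. Hence, by proposition~\ref{SkeinProp},
\begin{align}\label{Goal}
\text{$\vs$ is good if all sets with one or two elements are reached.}
\end{align}

\begin{lem}\label{EasyReach}
For distinct $i,j<d$, the set $\{i,j\}$ is reached in each of the following cases:
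\begin{enumerate}
\item $\{j\}$ is reached and $(s_i,s_j,s_d)$ is good;
\item $\{i\}$ and $\{j\}$ are reached and $(s_i,s_j,s_d)\ne(h,h,h)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, $\sR_{(i,j)}$ contains $x$ and $y$, which proves item~1. In item~2, it also contains $w$. By~\eqref{AW}, it then contains $\alpha z$, $\beta z$, and $\gamma z$. One of the three scalars is nonzero, so~\eqref{xyz} applies.
\end{proof}

The next two lemmas handle triples $(h,t,h)$ and $(h,h,h)$. In each, a fourth node supplies the missing element.

\begin{lem}\label{HTH}
Let $i,j,m<d$ be distinct, with $s_i=s_d=h$, $s_j\ne k$, and $s_m\notin\{h,k\}$. If $\{m\}$ is reached, then so is $\{i,m\}$.
\end{lem}

\begin{proof}
Write $t=s_m$ and $b=s_j$. By lemma~\ref{EasyReach}, we may assume that $(h,t,h)$ is not good. By proposition~\ref{ThreeProp}, $t$ is even, and $\sR_{(i,m)}$ contains the hyperplane $\{\chi_0=\chi_k\}$. Since $2\le t\le k-2$ and $t\ne h$, we have $k\ge6$.

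By~\eqref{fusion}, there are maps $\iota\colon V_h\to V_h\otimes V_t$ and $\pi\colon V_h\otimes V_t\to V_h$ with $\pi\iota=1$. Also, $V_h\otimes V_h=V_0\oplus V_2\oplus\dots\oplus V_k$, because $2h<\ell$. Let $f_r$ be the projection onto $V_r$, and set
\[
g_r:=(\iota\otimes1)f_r(\pi\otimes1)\in\End(V_h\otimes V_t\otimes V_h).
\]
Then $\chi_0(g_r)=\delta_{r,0}$ and $\chi_k(g_r)=\delta_{r,k}$. So $g_0+g_k$ and $g_2$ lie in the hyperplane, while $g_0$ does not. It suffices to show that $g_0\in\sR_{(i,m)}$.

We work on $V_b\otimes V_h\otimes V_t\otimes V_h$, with $g_r$ acting on the last three factors. The algebra $\sR_{(j,i,m)}$ contains the loop $\Lambda_{123}$. Sliding $\iota$ and $\pi$ through this loop and applying lemma~\ref{VarLem}, we obtain
\begin{align}
(g_0+g_k)\,\Lambda_{123}\,g_2\,\Lambda_{123}\,(g_0+g_k)=\frac{\nu^2-\lambda_b^2}{\nu^2-1}\,g_0 .
\end{align}
The left side lies in $\sR_{(j,i,m)}$, and the coefficient on the right is nonzero because $b\ne k$.
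\end{proof}

\begin{lem}\label{HHH}
Let $i,j,m<d$ be distinct, with $s_i=s_j=s_d=h$ and $s_m\notin\{h,k\}$. If $\{i,m\}$ and $\{j,m\}$ are reached, then so is $\{i,j\}$.
\end{lem}

\begin{proof}
If $\ell=4$, then $(h,h,h)=(1,1,1)$ is good, and lemma~\ref{EasyReach} applies. So we assume $\ell\ne4$, that is, $q^2+q^{-2}\ne0$. Write $t=s_m$ and $\tau=\lambda_t$, so $\tau^2\notin\{0,\nu^2\}$.

We first observe that, for any unital algebra homomorphism $\psi$ defined on $\End(V_h\otimes V_t\otimes V_h)$,
\begin{align}\label{star}
\psi(y)=0\qquad\Longrightarrow\qquad\psi(x)=0,\qquad\psi(z)^2=\nu^2,\qquad\psi(w)^2=\tau^2 .
\end{align}
Indeed, here $\alpha=\gamma=0$. In the image of $\psi$, relations~\eqref{AW} give $x=0$ and $\nu w=\tau z$. Relation~\eqref{Cubic} then becomes $(\nu^2-\tau^2)(z^2-\nu^2)=0$.

Now consider $\sR':=\sR_{(i,j,m)}$, acting on $V_h\otimes V_h\otimes V_t\otimes V_h$, and let $Z:=\Lambda_{1234}$. We apply lemma~\ref{CondLem}, grouping the factors as $(12\,|\,3\,|\,4)$. The conductor $\cond=\{r\in\sR'\mid rZ\in\sR'\}$ contains $\Lambda_{34}$ and satisfies $\cond Z\subset\cond$.

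Suppose $\sR'/\cond\ne0$. By hypothesis, $\sR'$ contains three copies of $\End(V_h\otimes V_t\otimes V_h)$, to which we apply~\eqref{star} in turn. In $\sR'/\cond$, we obtain the following.
\begin{itemize}
\item The copy on the factors $(2,3,4)$ has $y=\Lambda_{34}$. Hence $\Lambda_{23}=0$ and $\Lambda_{234}^2=\nu^2$.
\item The copy on $(1,3,4)$, obtained by braiding the first two factors, also has $y=\Lambda_{34}$. Hence $\Lambda_{14}^2=\tau^2$.
\item The copy on $(1,3,2)$, obtained by braiding the middle two factors, has $y=\Lambda_{23}$. Hence $\Lambda_{123}^2=\nu^2$.
\end{itemize}
Next we regroup the factors as $(1\,|\,23\,|\,4)$, so that $x=\Lambda_{123}$, $y=\Lambda_{234}$, and $w=\Lambda_{14}$. Then $p_y=0$ and $p_w=\Lambda_{23}Z\in\cond$. In $\sR'/\cond$, we therefore have
\begin{align}
x^2=y^2=\nu^2,\qquad w^2=\tau^2,\qquad\{w,x\}=-\nu y,\qquad\{x,y\}=-\nu w .
\end{align}
Eliminating $y$ from the last two equations gives
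\[
(q^2+q^{-2})\,xwx-x^2w-wx^2=(q-q^{-1})^2\nu^2w ,
\]
that is, $(q^2+q^{-2})(xwx-x^2w)=0$. Since $x$ is invertible, it commutes with $w$. Hence $wx=-\nu y$, and squaring gives $\tau^2=\nu^2$. This is a contradiction, so $Z\in\sR'$.

Finally, the first relation in~\eqref{AW} for the grouping $(12\,|\,3\,|\,4)$ shows that $\Lambda_{124}\in\sR'$. Thus $\sR_{(i,j)}$ contains its element $z$. It also contains $x$ and $y$, so~\eqref{xyz} applies.
\end{proof}

\begin{prop}\label{StepProp}
Suppose $(s_1,\dots,s_{d-1})$ is good. Then $\vs$ is good in each of the following cases:
\begin{enumerate}
\item $s_d=k$;
\item $s_m=k+1$ for some $m<d$;
\item $d\ge4$, no entry of $\vs$ equals $k$, and $s_m\ne h$ for some $m<d$.
\end{enumerate}
\end{prop}

\begin{proof}
We verify the condition in~\eqref{Goal}, using proposition~\ref{ThreeProp} to recognize good triples.

In case~1, every triple $(s_i,s_{d-1},k)$ is good. By lemma~\ref{EasyReach}, all one-element sets are reached, and then so are all two-element sets, because $k\ne h$.

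In cases~2 and~3, we have $s_m\notin\{h,k\}$. Either $m=d-1$, or the triple $(s_m,s_{d-1},s_d)$ is good. So $\{m\}$ is reached. Next, let $i<d$ with $i\ne m$. If $(s_i,s_m,s_d)$ is good, then $\{i,m\}$ is reached by lemma~\ref{EasyReach}. This always happens in case~2, since $k+1$ is odd when $h$ is an integer. Otherwise, we are in case~3 and $s_i=s_d=h$. Because $d\ge4$, there is a third index $j<d$, and $\{i,m\}$ is reached by lemma~\ref{HTH}. In particular, all one-element sets are reached. Each remaining set $\{i,j\}$ is reached by item~2 of lemma~\ref{EasyReach} or by lemma~\ref{HHH}.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{GenThm}
Let $q\in\bC^\times$ be arbitrary, and suppose $\max\vs<\ell$. The diagrams $U_1,\dots,U_{d-1}$ generate $\TL_\vs(\nu)$ as a unital algebra if and only if $\vs$ is not exceptional. In that case, none of them can be omitted.
\end{theorem}

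\begin{proof}
If $\ell=\infty$, then item~\ref{K3} gives generation. If $\ell=2$, then the algebra is $\TL_n(\nu)$ and $U_i=e_i$. So let $3\le\ell<\infty$. By proposition~\ref{BadProp}, we only need to show that a non-exceptional $\vs$ is good. By symmetry, proposition~\ref{StepProp} lets us add nodes at either end.

If some entry equals $k+1$, then we start from that node and add all others by case~2 of that proposition. Otherwise, by case~1, it suffices to show that the core is good. It has no entry equal to $k$, and there are four possibilities.
\begin{enumerate}
\item The core has at most two entries. Then it is good.
\item It has at least three entries, all equal to $h$. Then $h=1$, and its algebra is an ordinary Temperley-Lieb algebra.
\item It has three entries, not all equal to $h$. Then it is good by proposition~\ref{ThreeProp}.
\item It has at least four entries, not all equal to $h$. Each entry is then the first or the last of three consecutive entries. Choose such a triple with an end different from $h$. It is good by proposition~\ref{ThreeProp}, and we add the other nodes by case~3 of proposition~\ref{StepProp}.
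\end{enumerate}
For the last assertion, the $U_j$ with $j\ne i$ lie in $\TL_{(s_1,\dots,s_i)}(\nu)\otimes\TL_{(s_{i+1},\dots,s_d)}(\nu)$. This subalgebra is spanned by basis diagrams other than $U_i$.
\end{proof}

The theorem also bears on the question in~\cite{alz} about the braid group.

\begin{cor}\label{BraidCor}
Suppose $\vs=(s,\dots,s)$ with $s<\ell$. If $\ell$ is an odd prime, then the image of the braid group spans $\TL_\vs(\nu)$. If $\ell=2s+2$, $s\ge2$, and $d\ge3$, then it does not.
\end{cor}

\begin{proof}
Each braid generator is a polynomial in the corresponding $U_i$, so the second claim follows from theorem~\ref{GenThm}. If $\ell$ is odd, then $\vs$ is not exceptional. For the first claim, it thus suffices to show that the braiding $\sigma$ generates $\End(V_s\otimes V_s)$, which has the basis $1,\Lambda,\dots,\Lambda^s$.

For a generic parameter $v$ in place of $q$, the eigenvalue of $\sigma$ on $V_{2j}$ is $\rho_j=c\,(-1)^jv^{j(j+1)}$, where $c$ is a unit independent of $j$~\cite{kl}. The determinant of $1,\sigma,\dots,\sigma^s$ in the above basis is regular at $v=q$, and it equals
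\[
\prod_{0\le i<j\le s}\frac{\rho_j-\rho_i}{\lambda_{2j}-\lambda_{2i}} .
\]
Each numerator has at most a simple zero at $q$, and only if $\ell\mid(j-i)(i+j+1)$. Since $\ell$ is prime, this forces $\ell\mid i+j+1$, and then the denominator vanishes too. So the determinant is nonzero at $q$.
\end{proof}

\appendix

\section{Diagram calculations}\label{App}

In this appendix, we prove three lemmas used in sections~\ref{LoopSec} and~\ref{GenSec}, under the assumptions made there. For $1\le a,b<\ell$, let $\cup\colon V_{a-1}\otimes V_{b-1}\to V_a\otimes V_b$ be the diagram that joins the two projectors by one cup, and let $\cap$ be its reflection. Then $U_1=\cup\cap$.

\begin{lem}\label{TwoLem}
Identities~\eqref{LamU} hold. The module map $\cup$ is one-to-one, and it has a left inverse if $a+b<\ell$.
\end{lem}

\begin{proof}
The coefficients of $P_a$ and $P_b$ are rational functions that are regular at $q$, so we may verify diagram identities for a generic parameter. Let $r=a+b-2j\in\DS_{(a,b)}$, and let $\tau_{a,b}\colon V_r\to V_a\otimes V_b$ be the trivalent vertex. Pairing it with its reflection gives the Theta network~\cite{kl}, \cite[lemma~A.7]{fpa},
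\[
\Theta(a,b,r)=(-1)^{a+b-j}\,\frac{[a+b-j+1]!\,[j]!\,[a-j]!\,[b-j]!}{[a]!\,[b]!\,[r]!}.
\]
For $j\ge1$, we have $\cup\tau_{a-1,b-1}=\tau_{a,b}$, and $\cap\tau_{a,b}=u_j\tau_{a-1,b-1}$ for a scalar $u_j$. Pairing the latter equation with the reflection of $\tau_{a-1,b-1}$ gives
\[
u_j=\frac{\Theta(a,b,r)}{\Theta(a-1,b-1,r)}=-\frac{[j]\,[a+b+1-j]}{[a]\,[b]} .
\]
So $U_1$ acts on $V_r$ by $u_j$, also for $j=0$. Since $\lambda_r-\lambda_{a+b}=(q-q^{-1})^2[j][a+b+1-j]$, we obtain~\eqref{LamU}. We also obtain $\prod_{j\ge1}(\cap\cup-u_j)=0$. If $a+b<\ell$, then these $u_j$ are nonzero at $q$, so $\cap\cup$ is invertible.

Finally, by~\ref{F4}, the maps $V_{a-1}\otimes V\to V_a$ and $V\otimes V_{b-1}\to V_b$ are multiplication in the quantum plane. In its monomial basis, $\cup(v_i\otimes v_j)$ is a combination of $v_i\otimes v_{j+1}$ and $v_{i+1}\otimes v_j$ with nonzero coefficients. Comparing the terms with the largest first index shows that $\cup$ is one-to-one.
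\end{proof}

\begin{lem}\label{OntoLem}
The homomorphism from the skein algebra of $\Sigma_d$ to $\TL_\vs(\nu)$ is onto.
\end{lem}

\begin{proof}
We first treat one cable, of size $s<\ell$. Call a morphism $V_s\otimes V^{\otimes m}\to V_s\otimes V^{\otimes m'}$ \emph{external} if it is a linear combination of tangles in which the cable runs straight and unbroken from source to target. Compositions of external morphisms are external. We claim that every morphism $V_s\to V_s\otimes V^{\otimes m}$ is external.

For $0\le j\le s$, let $\eta_j\colon V_s\to V_s\otimes V^{\otimes2j}$ be the diagram in which $s-j$ links join the two projectors, and the other $j$ strands of each projector run to the $2j$ extra points. Every nonzero diagram with exactly $s-j$ links between the projectors equals $(1\otimes T)\eta_j$, for a link diagram $T$. So it suffices to show, by induction, that each $\eta_j$ is external. This is clear for $\eta_0=1$. By~\eqref{LamU}, the diagram $U_1\in\End(V_s\otimes V)$ is external, and bending one strand turns it into $\eta_1$.

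For $1\le j<s$, we expand the middle projector of $(\eta_j\otimes1)\eta_1$ by the formula~\cite{fk}
\[
P_s=\sum_{i=1}^s\frac{[i]}{[s]}\,e_ie_{i+1}\cdots e_{s-1}\,(P_{s-1}\otimes1).
\]
The source projector absorbs $P_{s-1}$. Each term with $i<s-j$ has a cup on the target projector, so it vanishes. Each term with $i>s-j$ has $s-j$ links between the projectors, so it is external by induction. The remaining term is $([s-j]/[s])\,\eta_{j+1}$. Hence $\eta_{j+1}$ is external, which proves the claim.

Now take a diagram $P_\vs TP_\vs$, drawn in the plane that contains the axes of the $d$ filled holes. Push the part between the two rows of projectors off this plane, to one side of the holes. The diagram then meets a neighborhood of the $i$:th hole in a morphism $V_{s_i}\to V_{s_i}\otimes V^{\otimes2s_i}$. We replace each of these by an external expression. The result is a linear combination of links in the complement of $d$ straight cables.
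\end{proof}

\begin{lem}\label{VarLem}
Suppose $k\ge6$ is even and $1\le b<\ell$. On $V_b\otimes V_h\otimes V_h$, let $f_r$ project the last two factors onto $V_r$. Then
\[
(f_0+f_k)\,\Lambda_{12}\,f_2\,\Lambda_{12}\,(f_0+f_k)=\frac{\nu^2-\lambda_b^2}{\nu^2-1}\,f_0 .
\]
\end{lem}

\begin{proof}
In $f_rU_1f_{r'}$, only one strand of $V_b$ on each side meets the other factors. So this diagram contains an element of $\Hom(V\otimes V_{r'},V\otimes V_r)$, a space that is zero if $|r-r'|>2$. By~\eqref{LamU}, we get $f_r\Lambda_{12}f_{r'}=0$ for $|r-r'|>2$. Since $k\ge6$, the left side of the asserted identity equals
\[
f_0\Lambda_{12}f_2\Lambda_{12}f_0=f_0\Lambda_{12}^2f_0-(f_0\Lambda_{12}f_0)^2 .
\]
For $g\in\End(V_b\otimes V_h)$, we have $f_0gf_0=\langle g\rangle f_0$, where the scalar $\langle g\rangle$ is obtained by closing the cable $V_h$ and dividing by its quantum dimension.

Let $\Lambda^{(j)}$ be the loop colored by $V_j$, so $\Lambda^{(1)}=\Lambda$ and $\Lambda^{(2)}=\Lambda^2-1$. Let $\lambda_s^{(j)}$ be its eigenvalue on $V_s$. In $\langle\Lambda^{(j)}\rangle$, the closed cable $V_h$ is a meridian of this loop. Removing it by the symmetry of the Hopf link gives $\langle\Lambda^{(j)}\rangle=\lambda_b^{(j)}\lambda_h^{(j)}/\lambda_0^{(j)}$. With $\lambda_h=0$ and $\lambda_0=\nu$, we find
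\[
\langle\Lambda\rangle=0,\qquad\langle\Lambda^2\rangle=1-\frac{\lambda_b^2-1}{\nu^2-1}=\frac{\nu^2-\lambda_b^2}{\nu^2-1}. \qedhere
\]
\end{proof}

\end{document}
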